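\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ai}{\mathrm{Ai}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\heading}[1]{\begin{center}\textsc{#1}\end{center}}
\newcommand{\pf}[1]{\medskip\textit{Proof of #1.}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\hfill\textsc{Claude. Autonomous unpublished manuscript}
\begin{center}{\large\bf Asymptotics for the Two-Time Distribution and Covariance\\ of the KPZ Fixed Point}\end{center}

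\begin{abstract}
We obtain complete asymptotic expansions for the joint distribution and the covariance of the KPZ fixed point at two times. When the ratio $\tau$ of the times tends to $0$ we treat every initial profile that falls at least as fast as $-|y|^\gamma$ for some $\gamma>1/2$. When $\tau\to1$ we treat the droplet. Each term of the distribution is a linear combination, with polynomial coefficients, of derivatives of the Tracy-Widom GUE distribution $F_2$, and the terms of the covariance are expressed through the moments of $F_2$. In particular, the errors in the droplet covariance formulas of Ferrari, Spohn and Occelli are $\cO(\tau^{4/3})$ and $\cO((1-\tau)^{4/3})$, and we identify both terms.
\end{abstract}

\heading{\S1. Introduction}

The \textit{KPZ fixed point}, $H(t,x)$, constructed by Matetski, Quastel and Remenik \cite{MQR}, is the Markov process given in terms of its initial profile $h$ by
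\[ H(t,x)=\sup_y\,\{h(y)+\cL(y,0;x,t)\}, \]
where $\cL$ is the directed landscape \cite{DOV,NQR}. A \textit{profile} is an upper semicontinuous function $h:\bR\to[-\infty,\infty)$ that is not identically $-\infty$. The \textit{droplet} starts from the narrow wedge, which equals $0$ at the origin and $-\infty$ elsewhere. In that case $H(1,x)=\cA(x)-x^2$, where $\cA$ is the Airy$_2$ process \cite{PS1}, and $H(1,0)$ has the Tracy-Widom distribution $F_2$ \cite{TW}.

The fixed point is expected to govern the large scale fluctuations of all growth models in the KPZ class. Its correlations in time have been measured in turbulent liquid crystals \cite{TS,DLT}, where a droplet is seen to retain a memory of its early height. They are less well understood than the correlations in space. For the latter, Widom \cite{Wi} and Shinault and Tracy \cite{ST} developed an expansion at large distance, and \cite{ST} expressed its terms through tenth order by $F_2$ and its derivatives.

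Let $B$ be a two-sided Brownian motion of variance $2|y|$, independent of everything else, and put
\[ Z_\ell=\sup_y\,\{\cA(y)-y^2+B(y)+2\ell y\},\qquad \kappa(\ell)=\cov(\cA(0),Z_\ell),\qquad g(\ell)=\var(Z_\ell). \]
Then $Z_0$ has the Baik-Rains distribution \cite{BR}, and $g$ is the stationary scaling function of \cite{PS2}. Write $\mu_r=\int s^r\,dF_2(s)$ and $\sigma^2=\mu_2-\mu_1^2$. The following is known for the droplet at times $\tau<1$ and $1$.
\begin{enumerate}
\item The two-time distribution is a contour integral of a Fredholm determinant \cite{Jo1,JR,Liu}.
\item Johansson \cite{Jo2} derived from his formula the first two corrections to independence as $\tau\to0$, and the limit as $\tau\to1$. See also Le Doussal \cite{LD}.
\item For every $\epsilon>0$ the covariance $\cov(\tau):=\cov(H(\tau,0),H(1,0))$ satisfies
\be \cov(\tau)=\begin{cases}\kappa(0)\,\tau^{2/3}+\cO(\tau^{1-\epsilon}),&\tau\to0,\\[.5ex]
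\frac12\sigma^2(1+\tau^{2/3})-\frac12 g(0)(1-\tau)^{2/3}+\cO((1-\tau)^{1-\epsilon}),&\tau\to1.\end{cases}\label{known}\ee
\end{enumerate}
The main terms in \eqref{known} were predicted by Ferrari and Spohn \cite{FS} and proved by Ferrari and Occelli \cite{FO}. The exponents were also obtained by Basu and Ganguly \cite{BG}. The recent papers \cite{CP,GQX} study covariances of the flat fixed point at separated points in space. To our knowledge the size of the errors in \eqref{known} has not been determined, and no expansion to all orders is known at either end. We prove such expansions, beginning with
\begin{align}
\cov(\tau)&=\kappa(0)\,\tau^{2/3}+\frac{\mu_1\kappa''(0)}{6}\,\tau^{4/3}+\cO(\tau^{5/3}),\label{main0}\\
\cov(\tau)&=\frac{\sigma^2}{2}(1+\tau^{2/3})-\frac{g(0)}2(1-\tau)^{2/3}-\frac{\mu_1g''(0)}{12}(1-\tau)^{4/3}+\cO((1-\tau)^{5/3}).\label{main1}
\end{align}

Both ends reduce to the study of one random variable,
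\[ X_\al(h):=\sup_y\,\{\cA(y)-y^2+\al h(y/\al^2)\}, \]
as $\al\to0$. With $\al=t^{-1/3}$ it has the law of $t^{-1/3}H(t,0)$ started from $h$. Fix $\gamma\in(\frac12,1]$, and let $\|h\|$ be the least $a\ge1$ such that
\[ \sup h\ge-a,\qquad h(y)\le a-|y|^\gamma\quad\text{for all }y. \]
We call $h$ \textit{localized} if $\|h\|<\infty$ for some such $\gamma$. The exponent $\frac12$ is the natural limit, since for $h=-|y|^{1/2}$ the variable $X_\al(h)$ does not depend on $\al$; compare \cite{QR1}.

The profile enters the expansion through an array of numbers $w_{jk}(h)$. Let $Z=Z(h)=\sup(h+B)$. If $h$ is supported in $[-R,R]$, meaning that it is $-\infty$ elsewhere, set
\be \omega_h(u,v)=\bE\left[\frac{e^{(u+v)Z}-1}{u+v}\,e^{-uB(-R)-vB(R)-R(u^2+v^2)}\right]=\sum_{j,k\ge0}w_{jk}(h)\,u^jv^k.\label{omega}\ee
This entire function does not change when $R$ is increased. For a general localized $h$ we define $w_{jk}(h)=\lim_{R\to\infty}w_{jk}(h^R)$, where $h^R$ is $h$ restricted to $[-R,R]$. The limit is shown to exist in \S3. Throughout, $M$ is an arbitrary positive number, and $C$ denotes a constant depending only on $\gamma$, $M$ and the orders of the terms considered.

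\begin{theorem}
There are differential operators
\be D_n(h)=\sum_{\substack{2i+j+3l=n\\ i,l\ge0,\ j\ge1}}d_{ijl}(h)\,s^i\,\partial_s^{\,j},\label{Dn}\ee
whose coefficients are universal rational polynomials in the $w_{jk}(h)$, such that for $N\ge0$, $0<\al\le1$ and $s\in\bR$,
\be \Big|\bP(X_\al(h)\le s)-F_2(s)-\sum_{n=1}^N\al^nD_n(h)F_2(s)\Big|\le \frac{C\|h\|^C\al^{N+1}}{(1+|s|)^{M}}.\label{onepoint}\ee
If $h$ has bounded support, the series converges to $\bP(X_\al(h)\le s)$ for every $\al>0$.
\end{theorem}

The first terms are listed in Appendix 1. In the next two theorems $\sim$ means that the series, stopped at any power of the small parameter, leaves an error of the order of the next power.

\begin{theorem}
Let $H$ start from a localized profile, let $h_1=H(1,\cdot)$, and let $G$ be a square integrable random variable determined by the landscape up to time $1$. As $t\to\infty$, uniformly in $s$,
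\be \bE\big[G\,1_{H(1+t,0)\le t^{1/3}s}\big]\sim \bE[G]\,F_2(s)+\sum_{n\ge1}t^{-n/3}\,\bE[G\,D_n(h_1)]\,F_2(s).\label{long}\ee
Moreover, there are universal polynomials $e_{rk}$ in the numbers \eqref{omega} such that
\be \cov\big(G,H(1+t,0)\big)\sim\sum_{r,k\ge0}\cov\big(G,e_{rk}(h_1)\big)\,\mu_r\,t^{-2r/3-k}.\label{longcov}\ee
\end{theorem}

The choice $G=1_{H(1,x)\le s_1}$ gives the two-time distribution. For the other end, let $h^{(\delta)}$ denote $h$ with its value at the origin replaced by $\max(h(0),\delta)$.

\begin{theorem}
Let $H$ be the droplet, and let $\eta$ have the law of $\cA(y)-y^2$. As $\ep\to0$, uniformly in $s$ and for bounded $\delta$,
\be \bP\big(H(1,0)\le s-\ep^{1/3}\delta,\ H(1+\ep,0)\le s\big)\sim F_2(s)+\sum_{n\ge1}\ep^{n/3}\,\bE[D_n(\eta^{(\delta)})]\,F_2(s).\label{short}\ee
Moreover,
\be \bE\big(H(1+\ep,0)-H(1,0)\big)^2\sim\ep^{2/3}\sum_{r,k\ge0}V_{rk}\,\mu_r\,\ep^{2r/3+k},\label{shortcov}\ee
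where the constants $V_{rk}$ are given by \eqref{Vrk}, and
\be V_{r0}=\frac1{(2r+1)!}\,\frac{d^{2r}}{d\ell^{2r}}\big(g(\ell)+\ell^4\big)\Big|_{\ell=0}.\label{Vr0}\ee
\end{theorem}

We do not claim that the two-time series converge, and flat initial data are not covered.

The method is that of \cite{Wi,ST}. We split a kernel into an Airy part and a remainder, expand the remainder in the rank one operators $\ai^{(j)}\otimes\ai^{(k)}$, and turn the resulting resolvent expressions into derivatives of $F_2$. In \cite{ST} the remainder couples two distant points of the Airy$_2$ process. Here it carries the shape of a profile seen from far away. The last step was done in \cite{ST} by a finite table. Bornemann \cite{Bo} extended it algorithmically to minors of higher order and conjectured that it is always possible. We need it as a tool in every order, and prove what we need by loop equations.

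In \S2 we expand the kernel, and in \S3 we prove Theorem 1. The two-time distribution is treated in \S4 and the covariance in \S5. The appendices contain the terms through fourth order and some comparisons with known results.

\heading{\S2. Asymptotics for the Kernel}

In this section $h$ is supported in $[-R,R]$, and $b\ge\max(\sqrt R,|\sup h|)$. Since $|Z|\le b+\max_{|y|\le R}|B(y)|$, the Gaussian tail of this maximum gives
\be |\omega_h(u,v)|\le Cb\,e^{Cb^2(|u|^2+|v|^2)}.\label{ombound}\ee

Let $\Gamma$ consist of the two rays $1+e^{\pm i\pi/4}[0,\infty)$, oriented upward. To a function $W$ we attach the operator on $L^2(s,\infty)$ with kernel
\[ V[W](x,y)=\frac1{(2\pi i)^2}\int_\Gamma\!\int_\Gamma e^{u^3/3-ux}\,W(u,v)\,e^{v^3/3-vy}\,du\,dv. \]
Thus $K:=V[1/(u+v)]$ is the Airy kernel, and $V[u^jv^k]=(-1)^{j+k}\ai^{(j)}\otimes\ai^{(k)}$. We write $x^\pm=\max(\pm x,0)$. Because $V[W]$ is an integral of rank one operators, its trace norm satisfies
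\be \|V[W]\|_1\le\int_\Gamma\!\int_\Gamma|W(u,v)|\,\big|e^{(u^3+v^3)/3}\big|\,e^{s^-(|u|+|v|)}\,|du|\,|dv|.\label{trace}\ee
Our starting point is
\be \bP(X_\al(h)\le s)=\det(I-K-L_\al),\qquad L_\al:=V[\al\,\omega_h(\al u,\al v)].\label{det}\ee
This is a form of the Brownian scattering formula of \cite{QR1,MQR}. We derive it from the continuum statistics of Corwin, Quastel and Remenik.

\pf{\eqref{det}} By Brownian scaling, the profile $\al h(y/\al^2)$ has the function $\al\,\omega_h(\al u,\al v)$. So we may take $\al=1$.

Suppose first that $h$ is Lipschitz on $[-R,R]$. Let $\pi_h(x,y)$ be $(8\pi R)^{-1/2}e^{-(x-y)^2/8R}$ times the probability that a Brownian bridge with diffusion coefficient $2$, from $x$ at time $-R$ to $y$ at time $R$, passes strictly below $h$. Theorems 2 and 3 of \cite{CQR}, in the symmetric form given in the introduction of that paper, state that $\bP(X_1(h)\le s)=\det(I-A\Omega A)$ on $L^2(\bR)$, where
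\begin{align*}
A(x,y)&=\int_0^\infty e^{-\lambda R}\ai(x+\lambda)\ai(y+\lambda)\,d\lambda,\\
\Omega(x,y)&=e^{-R(x+y)+2R^3/3}\,\pi_h(s+R^2-x,\,s+R^2-y).
\end{align*}
Conjugating by the Airy transform and shifting by $s$ turns $A\Omega A$ into the operator on $L^2(s,\infty)$ with kernel $\iint\psi(\lambda-x)\pi_h(x,y)\psi(\lambda'-y)\,dx\,dy$, where
\[ \psi(z)=e^{-Rz-2R^3/3}\ai(z+R^2)=\frac1{2\pi i}\int_\Gamma e^{u^3/3-Ru^2-uz}\,du. \]
This operator is $V[W]$ with
\[ W(u,v)=e^{-R(u^2+v^2)}\iint e^{ux+vy}\,\pi_h(x,y)\,dx\,dy. \]

To evaluate $W$, write the path as $z-B(\cdot)$, where its value $z$ at time $0$ is distributed by Lebesgue measure. The path passes below $h$ exactly when $z<Z$. Hence
\[ W(u,v)=\bE\left[e^{-uB(-R)-vB(R)-R(u^2+v^2)}\int_{-\infty}^Ze^{(u+v)z}\,dz\right]=\frac1{u+v}+\omega_h(u,v). \]
The same computation with the real parts of $u$ and $v$, together with \eqref{ombound} and the cubic decay on $\Gamma$, justifies the interchange of integrals.

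For general $h$, use the Lipschitz functions $\sup_{y'}\{h(y')-m|y-y'|\}$ on $[-R,R]$. They decrease to $h$ as $m\to\infty$, and the corresponding $Z$ and $X_1$ decrease to $Z(h)$ and $X_1(h)$. By \eqref{ombound} and \eqref{trace} the determinants converge. Their limit is continuous in $s$ and lies between $\bP(X_1<s)$ and $\bP(X_1\le s)$, so it equals the latter.\done

By \eqref{ombound} and \eqref{trace}, $L_\al$ is an entire function of $\al$ with values in the trace class. Its Taylor coefficients have finite rank:
\[ L_\al=\sum_{j,k\ge0}(-1)^{j+k}\al^{j+k+1}w_{jk}\,\ai^{(j)}\otimes\ai^{(k)}. \]
Therefore, for all $\al>0$,
\be \bP(X_\al(h)\le s)=F_2(s)+\sum_{n\ge1}c_n(s;h)\,\al^n.\label{series}\ee

We also need a bound on the remainder. Put $\Lambda=\exp\{C(1+(s^-)^{3/2})\}$ with $C$ large. For $|\al|b\le1$ we get $\|L_\al\|_1\le|\al|b\Lambda$ from \eqref{trace}. Also $\|K\|_1=\mathrm{tr}\,K\le\log\Lambda-1$. So the determinant has modulus at most $\Lambda$ on the circle $|\al|=1/(b\Lambda)$, and Cauchy's estimate gives
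\be \Big|\sum_{n>N}c_n(s;h)\,\al^n\Big|\le2\Lambda\,(\al b\Lambda)^{N+1}\qquad\text{if }\ 0<\al b\Lambda\le\tfrac12.\label{cauchy}\ee

In computing $c_n$ we may replace $\omega_h$ by its Taylor polynomial of degree $n-1$. For finite sets $J,J'$ of nonnegative integers with $|J|=|J'|$, define the \textit{weight} of $(J,J')$ to be $|J|+\sum_{j\in J}j+\sum_{k\in J'}k$. Factoring out $\det(I-K)=F_2$ and using the Cauchy-Binet formula, we find
\be c_n=(-1)^nF_2\sum_{\text{weight }n}\det(w_{jk})_{J\times J'}\,\det(u_{jk})_{J\times J'},\label{minors}\ee
where $u_{jk}=((I-K)^{-1}\ai^{(j)},\ai^{(k)})$ are the quantities tabulated in \cite{ST}.

\heading{\S3. The One-Point Distribution}

We first show that each $c_n$ is linear in the derivatives of $F_2$. For points $u_1,\dots,u_\nu$ and $v_1,\dots,v_\nu$ on $\Gamma$, let
\[ \cC=\Big(\frac1{u_i+v_j}\Big)_{i,j\le\nu},\qquad p_k=\sum_{i=1}^\nu\big(u_i^k-(-v_i)^k\big). \]
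Note that $p_0=0$. We give $p_k$ the weight $k$. With $\theta(u)=u^3/3-su$, define for a polynomial $Q$ in $p_1,p_2,\dots$
\be \av Q=\sum_{\nu\ge0}\frac{(-1)^\nu}{\nu!^2}\int_{\Gamma^{2\nu}}Q\,(\det\cC)^2\prod_{i=1}^\nu e^{\theta(u_i)+\theta(v_i)}\,\frac{du_i\,dv_i}{(2\pi i)^2}.\label{gas}\ee
Hadamard's inequality gives $|\det\cC|^2\le\nu^\nu$, so the series converges absolutely and locally uniformly in $s$. The reduction rests on three statements.
\begin{enumerate}
\item There are rational polynomials $S_{kj}$ in $p_1,p_2,\dots$, homogeneous of weight $j+k+1$ and with linear part $(-1)^kp_{j+k+1}/(j+k+1)$, such that $c_n=\av{T_n}$, where
\[ T_n=\sum_{\text{weight }n}\det(w_{jk})_{J\times J'}\,\det(S_{kj})_{J'\times J}. \]
\item $\av1=F_2$ and $\partial_s\av Q=-\av{p_1Q}$.
\item For every $m\ge-1$,
\[ \av{p_{m+3}\,Q}=s\av{p_{m+1}\,Q}-\sum_{i+j=m}\av{p_ip_j\,Q}-\sum_{k\ge1}k\,\Big\langle p_{k+m}\frac{\partial Q}{\partial p_k}\Big\rangle. \]
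\end{enumerate}
The first is the Pl\"ucker expansion familiar from KP theory; see \cite{QR2} for the role of KP in the fixed point. The third is a Virasoro constraint, of the kind introduced for gap probabilities in \cite{ASM}.

\pf{Statements 1 and 2} Let $W=1/(u+v)+\omega$ with $\omega=\sum w_{jk}u^jv^k$ a polynomial. Apply Andr\'eief's identity in the $u$, $v$ and $x$ variables to the Fredholm series of $V[W]$, and use $\int_s^\infty e^{-(u+v)x}dx=e^{-(u+v)s}/(u+v)$. The result is that $\det(I-V[W])$ equals \eqref{gas} with $Q\det\cC$ replaced by $\det(W(u_i,v_j))$. Taking $\omega=0$ gives $\av1=F_2$. The rest of Statement 2 follows by differentiating \eqref{gas}.

Let $\mathbf u_j$ and $\mathbf v_k$ be the columns $(u_i^j)_i$ and $(v_i^k)_i$, and put $S_{kj}=\mathbf v_k^T\cC^{-1}\mathbf u_j$. Then
\be \det(W(u_i,v_j))=\det\cC\,\det(I+wS)=\det\cC\,\Big(1+\sum_{n\ge1}T_n\Big).\label{plucker}\ee
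To identify $S_{kj}$, border $\cC$ with a row for $u_0=x$ and a column for $v_0=y$. Compute the ratio of the new determinant to the old one, once as a Schur complement and once by Cauchy's formula. For large $x$ and $y$ this gives
\[ \frac1{x+y}-\sum_{j,k}\frac{(-1)^{j+k}S_{kj}}{x^{k+1}y^{j+1}}=\frac1{x+y}\prod_i\frac{(x-u_i)(y-v_i)}{(x+v_i)(y+u_i)}, \]
that is,
\be \sum_{j,k}\frac{(-1)^{j+k}S_{kj}}{x^{k+1}y^{j+1}}=\frac1{x+y}\Big[1-\exp\sum_{m\ge1}\frac{p_m}{m}\big((-y)^{-m}-x^{-m}\big)\Big].\label{Sgen}\ee
The exponent is divisible by $x^{-1}+y^{-1}$, so the right side is a power series in $x^{-1}$ and $y^{-1}$. Hence $S_{kj}$ is a polynomial in the $p_m$ that does not depend on $\nu$, and its weight and linear part can be read from \eqref{Sgen}. Finally, replacing $w_{jk}$ by $\al^{j+k+1}w_{jk}$ multiplies $T_n$ by $\al^n$. Thus $c_n=\av{T_n}$.\done

\pf{Statement 3} Regard the $2\nu$ numbers $u_i$ and $-v_i$ as points $z_a$, with charges $e_a=+1$ and $e_a=-1$ respectively. Then $p_k=\sum e_az_a^k$, and the integrand of \eqref{gas} is $Q\Phi$, where
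\[ \Phi=\prod_{a<a'}(z_a-z_{a'})^{2e_ae_{a'}}\prod_ae^{e_a\theta(z_a)}. \]
Opposite charges lie on disjoint contours, so the integral of $\sum_a\partial_{z_a}(z_a^{m+1}Q\Phi)$ vanishes. Now
\begin{align*}
\frac1\Phi\sum_a\partial_{z_a}(z_a^{m+1}\Phi)&=(m+1)\sum_az_a^m+\sum_{a\ne a'}e_ae_{a'}\frac{z_a^{m+1}-z_{a'}^{m+1}}{z_a-z_{a'}}+p_{m+3}-sp_{m+1}\\
&=\sum_{i+j=m}p_ip_j+p_{m+3}-sp_{m+1},
\end{align*}
and $\sum_az_a^{m+1}\partial_{z_a}p_k=kp_{k+m}$. The statement follows.\done

Apply Statement 3 repeatedly to the monomials of $T_n$, always removing a factor $p_k$ of the largest index $k\ge2$. Each step lowers the weight in the $p$'s. No step creates a term free of the $p$'s, because $p_0=0$. If $s$ is given weight $2$, the first term on the right of Statement 3 preserves the total weight and the others lower it by $3$. The process therefore ends with terms $s^i\av{p_1^j}=s^i(-\partial_s)^jF_2$, where $j\ge1$ and $2i+j+3l=n$ for some $l\ge0$. This defines $D_n(h)$, and
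\be c_n(s;h)=D_n(h)F_2(s).\label{linear}\ee
With \eqref{series}, it proves the last assertion of Theorem 1.

It remains to remove the condition on the support and to make the error uniform. Let $a=\|h\|$, and let $\mathbf n_\delta$ be the narrow wedge of height $\delta$ at the origin. Put
\[ \xi_\al(y)=\al^{-1}\big(\cA(\al^2y)-\cA(0)\big)-\al^3y^2,\qquad\Delta_\al(h)=\sup(h+\xi_\al), \]
so that
\be X_\al(h)=\cA(0)+\al\,\Delta_\al(h).\label{Delta}\ee
We use three further statements.
\begin{enumerate}\setcounter{enumi}{3}
\item Let $\xi$ be $B$, or $\xi_\al$ with $0<\al\le1$. Then $|\sup(h+\xi)|$ and the largest modulus of a maximizer of $h+\xi$ have $M$th moments at most $Ca^C$.
\item The limit $w_{jk}(h)$ exists, $|w_{jk}(h)|\le Ca^C$, and $|w_{jk}(h)-w_{jk}(h^R)|\le Ca^CR^{-M}$ for $R\ge4a^2$.
\item $w_{jk}(h^{(\delta)})$ is within $Ca^C(1+|\delta|)^{-M}$ of $w_{jk}(h)$ if $\delta<0$, and of $w_{jk}(\mathbf n_\delta)$ if $\delta\ge0$.
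\end{enumerate}

\pf{Statement 4} For $|y-y'|<1$ the variable $(\cA(y)-\cA(y'))/|y-y'|^{1/2}$ has a uniformly sub-Gaussian tail \cite[\S10]{DOV}. For larger distances we use stationarity and the finiteness of the moments of $F_2$. So if $\xi^0$ is $\xi$ without its parabola, then $\bE|\xi^0(y)-\xi^0(y')|^M\le C|y-y'|^{M/2}$ for all $y,y'$, uniformly in $\al$. By Kolmogorov's criterion, $\max_{|y|\le2^k}|\xi^0|$ has $L^M$ norm at most $C2^{k/2}$. Fix $\beta\in(\frac12,\gamma)$. Summing over $k$ shows that all moments of
\[ \Xi=1+\sup_y\frac{|\xi^0(y)|}{(1+|y|)^{\beta}} \]
are bounded uniformly in $\al$.

A maximum point $y_0$ of $h$ satisfies $|y_0|^\gamma\le2a$, hence $|y_0|\le4a^2$. Therefore
\[ (h+\xi)(y_0)\ge-22a^4\,\Xi,\qquad (h+\xi)(y)\le a-|y|^\gamma+\Xi\,(1+|y|)^\beta. \]
Since $\beta<\gamma$, the supremum and all maximizers are bounded in modulus by $C(a\Xi)^C$.\done

\pf{Statements 5 and 6} Let $h$ and $h'$ be supported in $[-R,R]$, and let $b$ bound $\sqrt R$, $|\sup h|$ and $|\sup h'|$. By \eqref{omega}, $w_{jk}$ is the expectation of a homogeneous polynomial of degree $j+k+1$ in $Z$, $B(\pm R)$ and $\sqrt R$. So $|w_{jk}|\le Cb^{j+k+1}$, and by the Cauchy-Schwarz inequality
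\be |w_{jk}(h)-w_{jk}(h')|\le Cb^{j+k+1}\,\bP\big(Z(h)\ne Z(h')\big)^{1/2}.\label{compare}\ee

Now let $h$ be localized and $4a^2\le R\le R'\le2R$. The variables $Z(h^R)$ and $Z(h^{R'})$ differ only if $h+B$ has a maximizer outside $[-R,R]$. By Statement 4 this has probability at most $Ca^CR^{-M}$. Apply \eqref{compare} and sum along $R,2R,4R,\dots$. This gives the limit and the rate in Statement 5, and $R=4a^2$ gives the bound on $w_{jk}(h)$.

For $|\delta|\le4a^2$, Statement 6 follows from Statement 5 and $\|h^{(\delta)}\|\le a+|\delta|$. Otherwise take $R=|\delta|$. Since $Z(h^{(\delta)})=\max(Z(h),\delta)$, the summation just made also shows that restricting $h^{(\delta)}$ to $[-R,R]$ changes $w_{jk}$ by at most $Ca^C|\delta|^{-M}$. After restriction, the two suprema to be compared differ only if $|Z(h^R)|>|\delta|$. Statement 4 and \eqref{compare} finish the proof.\done

\pf{Theorem 1} The Painlev\'e II representation of $F_2$ \cite{TW} shows that $F_2$ and all its derivatives are $\cO(e^{-c|s|^3})$ as $s\to-\infty$, for some $c>0$. It also shows that $1-F_2$ and all its derivatives are $\cO(e^{-s})$ as $s\to\infty$. Let $\rho_N(s)$ be the difference on the left of \eqref{onepoint}. By \eqref{Delta} and Statements 4 and 5,
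\be |\rho_N(s)|\le Ca^C(1+|s|)^{-2M}.\label{crude}\ee
We claim that for a suitable $N'\ge N$,
\be \sup_s|\rho_{N'}(s)|\le Ca^C\al^{2N+2}.\label{claim}\ee
Given this, the geometric mean of \eqref{claim} and \eqref{crude}, both for $N'$, bounds $\rho_{N'}$ as required. The terms with $N<n\le N'$ obey the same bound by Statement 5, and \eqref{onepoint} follows.

In proving \eqref{claim} we may assume that $\al$ is small and that $a\le\al^{-1/4}$, since otherwise \eqref{crude} suffices. Put $s_0=(\log1/\al)^{1/2}$.

If $s<-s_0$, then
\[ \bP(X_\al\le s)\le F_2(1-s_0)+\bP(|\Delta_\al|>1/\al)\le Ca^C\al^{2N+2}, \]
and the terms of the expansion are as small.

If $s\ge-s_0$, replace $h$ by $h^R$ with $R=1/\al$. By Statements 4 and 5, this changes the probability and each term by at most $Ca^C\al^{2N+2}$. Now use \eqref{cauchy} and \eqref{linear} with $b=\al^{-1/2}$. Since $\Lambda\le\exp\{C(1+s_0^{3/2})\}\le\al^{-1/6}$, the remainder is at most $2\al^{(N'+1)/3-1/6}$. So $N'=6N+6$ will do.\done

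\heading{\S4. The Two-Time Distribution}

We use the following properties of the directed landscape \cite{DOV}. It satisfies the metric composition law, and its increments over disjoint time intervals are independent. For $t=t_2-t_1>0$, each of the processes $y\mapsto\cL(y,t_1;0,t_2)$ and $y\mapsto\cL(0,t_1;y,t_2)$ has the law of $t^{1/3}\cA(t^{-2/3}y)-y^2/t$. Finally, there is a random variable $\Theta$ with all moments finite such that
\be |\cL(x,0;y,1)+(x-y)^2|\le\Theta\log^2(2+|x|+|y|)\quad\text{for all }x,y.\label{shape}\ee
By the composition law,
\be H(1+t,0)=\sup_y\,\{h_1(y)+\cL(y,1;0,1+t)\},\label{compose}\ee
and the two processes on the right are independent. The two ends correspond to the two ways of choosing which of them plays the part of $\cA$.

\pf{\eqref{long}} Condition on the landscape up to time $1$. By \eqref{compose}, $t^{-1/3}H(1+t,0)$ has the law of $X_\al(h_1)$ with $\al=t^{-1/3}$.

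Let the initial profile have norm $a$ for the exponent $\gamma$, and fix $\gamma'\in(\frac12,\gamma)$. We have
\[ |x|^\gamma+(x-y)^2\ge\tfrac12\big(|x|^\gamma+|y|^\gamma-1\big). \]
So \eqref{shape} gives $h_1(y)\le a+C(1+\Theta)^C-|y|^{\gamma'}$. At a maximum point $y_0$ of the initial profile it gives $h_1(y_0)\ge-a-\Theta\log^2(2+8a^2)$. Thus $\|h_1\|$, taken with the exponent $\gamma'$, has all moments finite. Multiply \eqref{onepoint} by $G$ and take expectations.\done

\pf{\eqref{short}} For the droplet $h_1=\cA(y)-y^2$. Put $\al=\ep^{1/3}$. Then $\cL(y,1;0,1+\ep)=\al\,\eta(y/\al^2)$, where $\eta$ is an independent copy of $h_1$. Hence, jointly,
\be H(1,0)=\cA(0),\qquad H(1+\ep,0)=X_\al(\eta).\label{swap}\ee
The point is that a condition on $\cA(0)$ can be absorbed into the profile:
\be X_\al(\eta^{(\delta)})=\max\big(X_\al(\eta),\,\cA(0)+\al\delta\big).\label{absorb}\ee
So the event in \eqref{short} is $\{X_\al(\eta^{(\delta)})\le s\}$. Since $\|\eta^{(\delta)}\|\le\|\eta\|+|\delta|$ and $\|\eta\|$ has all moments, we may average \eqref{onepoint} over $\eta$.\done

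\heading{\S5. The Covariance}

We integrate \eqref{onepoint} in $s$. For $j\ge1$, integration by parts gives
\[ -\int_\bR s^iF_2^{(j)}(s)\,ds=(-1)^j\,\frac{i!}{r!}\,\mu_r,\qquad r=i-j+1, \]
and the integral is zero if $r<0$. For a term of \eqref{Dn} we have $n-1=2r+3k$ with $k=j-1+l$. Collecting the terms with given $r$ and $k$ defines the polynomials $e_{rk}$, and
\be \bE X_\al(h)=\mu_1+\al\sum_{2r+3k\le N}e_{rk}(h)\,\mu_r\,\al^{2r+3k}+\cO(\|h\|^C\al^{N+2}).\label{mean}\ee
There is no term in $\al^2$, because $2r+3k\ne1$. This is why \eqref{main0} has no term in $\tau$, and why the increment contributes no term in $1-\tau$ to \eqref{main1}. Multiplying \eqref{mean} for $h=h_1$ by $t^{1/3}(G-\bE G)$ and taking expectations proves \eqref{longcov}. This completes the proof of Theorem 2.

The coefficients with $k=0$ have a simple form. They come from $j=1$, $l=0$, that is, from the term $s^rF_2'$ of $D_{2r+1}F_2$. In the reduction of \S3, a term with $l=0$ arises only through the replacements $p_{m+3}\to sp_{m+1}$, which preserve the number of factors. So $s^rF_2'$ comes from the monomial $p_{2r+1}$ alone, and Statement 1 gives
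\be e_{r0}=\frac1{2r+1}\sum_{j=0}^{2r}(-1)^jw_{2r-j,j}.\label{er0}\ee

Let $m_h(\ell)=\bE\sup_y\{h(y)+B(y)+2\ell y\}$, with $h$ held fixed. For bounded support, the Cameron-Martin formula turns \eqref{omega} into $m_h(\ell)=\omega_h(\ell,-\ell)$. Applying this to the profile $h+2\ell y$, we get
\be \frac{m_h^{(n)}(\ell)}{n!}=\sum_{j=0}^n(-1)^jw_{n-j,j}(h+2\ell y).\label{mder}\ee
Suppose only that $\sup_{|\ell|\le1}\|h+2\ell y\|$ is finite. By Statement 5 the right sides of \eqref{mder} for $h^R$ converge uniformly on $|\ell|\le1$. So $m_h$ is smooth there, \eqref{mder} remains true, and
\be e_{r0}(h)=\frac{m_h^{(2r)}(0)}{(2r+1)!}.\label{em}\ee
For $h=\cA(y)-y^2$ the supremum of the norms has all moments, by \eqref{shape}. We may therefore exchange derivatives in $\ell$ with expectations over $h$.

\pf{\eqref{main0}} Take $G=H(1,0)$ in \eqref{longcov}. By \eqref{em},
\[ \cov\big(G,e_{r0}(h_1)\big)=\frac{\kappa^{(2r)}(0)}{(2r+1)!}. \]
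By scaling, $\cov(\tau)=\tau^{2/3}\cov(H(1,0),H(1+t,0))$ with $t=(1-\tau)/\tau$.\done

\pf{\eqref{shortcov} and \eqref{Vr0}} Let $\al=\ep^{1/3}$ and $\Delta=\Delta_\al(\eta)$. By \eqref{Delta} and \eqref{swap}, the increment $H(1+\ep,0)-H(1,0)$ equals $\al\Delta$. For any real $x$,
\be x^2=2\int_\bR\big[\max(x,\delta)-\delta^+-x\,1_{\delta<0}\big]\,d\delta.\label{square}\ee
Let $\varphi_\al(\delta)$ be the expectation of the bracket at $x=\Delta$. It equals $\bE(\Delta-\delta)^+$ for $\delta\ge0$ and $\bE(\delta-\Delta)^+$ for $\delta<0$. By Statement 4 it is $\cO((1+|\delta|)^{-M})$, uniformly in $\al$.

By \eqref{absorb}, $\max(\Delta,\delta)=\al^{-1}(X_\al(\eta^{(\delta)})-\cA(0))$. So \eqref{mean} gives
\be \varphi_\al(\delta)=\sum_{2r+3k\le N}\varphi_{rk}(\delta)\,\mu_r\,\al^{2r+3k}+\cO\big(\al^{N+1}(1+|\delta|)^C\big),\label{phi}\ee
where
\[ \varphi_{rk}(\delta)=\bE\big[e_{rk}(\eta^{(\delta)})-e_{rk}(\eta)\,1_{\delta<0}\big]-\delta^+\,1_{r=k=0}. \]

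We check that each $\varphi_{rk}$ decreases rapidly. The wedge $\mathbf n_\delta$ has $W=e^{\delta(u+v)}/(u+v)$. Compare terms of equal degree in \eqref{plucker}, and use that $p_1,\dots,p_n$ are algebraically independent for large $\nu$. This shows that $T_n=(\delta p_1)^n/n!$, and hence $e_{rk}(\mathbf n_\delta)=\delta\,1_{r=k=0}$. Statements 5 and 6 now give $\varphi_{rk}(\delta)=\cO((1+|\delta|)^{-M})$.

The remainder in \eqref{phi} is therefore also $\cO((1+|\delta|)^{-M})$. Use this bound for $|\delta|>\al^{-1/(C+1)}$, with $M$ large, and the bound in \eqref{phi} for the other $\delta$. The integral of the remainder is then $\cO(\al^N)$. Since $N$ is arbitrary, \eqref{shortcov} holds with
\be V_{rk}=2\int_\bR\varphi_{rk}(\delta)\,d\delta.\label{Vrk}\ee

For $k=0$, \eqref{em} shows that $(2r+1)!\,\varphi_{r0}(\delta)$ is the derivative of order $2r$ at $\ell=0$ of
\[ \bE\big[\max(Z_\ell,\delta)-\delta^+-Z_\ell\,1_{\delta<0}\big]. \]
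All derivatives of this function of $\ell$ decrease rapidly in $\delta$, uniformly for $|\ell|\le1$, by \eqref{mder} and Statement 6. So we may differentiate under the integral in \eqref{square}, and $(2r+1)!\,V_{r0}$ is the corresponding derivative of $\bE Z_\ell^2$.

Finally, the substitution $y\to y+\ell$ shows that $Z_\ell-\ell^2-B(\ell)$ has the law of $Z_0$, whose mean is zero \cite{BR}. Thus $\bE Z_\ell=\ell^2$ and $\bE Z_\ell^2=g(\ell)+\ell^4$. This proves \eqref{Vr0}, and with it Theorem 3.\done

\pf{\eqref{main1}} With $\ep=(1-\tau)/\tau$, scaling gives
\[ \cov(\tau)=\tfrac12\sigma^2(1+\tau^{2/3})-\tfrac12\tau^{2/3}\,\var\big(H(1+\ep,0)-H(1,0)\big). \]
The mean of the increment is $\mu_1((1+\ep)^{1/3}-1)=\cO(\ep)$. Now insert \eqref{shortcov}, with $V_{00}=g(0)$ and $V_{10}=g''(0)/6$.\done

For the droplet, $\mu_1/3=\partial_t\bE H(t,0)$ at $t=1$. We conjecture that for general initial data the variance of the increment is
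\[ g(0)\,\ep^{2/3}+\tfrac12g''(0)\,\partial_t\bE H(1,0)\,\ep^{4/3}+\cO(\ep^{5/3}). \]

\heading{Appendix 1: Identities}

The table lists the minors of $S$ through weight four, computed from \eqref{Sgen}, and their averages, computed from Statements 2 and 3. We write $F=F_2$. The lower signs apply when $J$ and $J'$ are interchanged.
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|}\hline
J;J'&\det(S_{kj})&\text{average}\\\hline
0;0&p_1&-F'\\
1;0&\frac12p_1^2\pm\frac12p_2&\frac12F''\\
2;0&\frac16p_1^3\pm\frac12p_1p_2+\frac13p_3&-\frac s3F'-\frac16F'''\\
1;1&\frac13p_1^3-\frac13p_3&\frac s3F'-\frac13F'''\\
3;0&\frac1{24}p_1^4\pm\frac14p_1^2p_2+\frac18p_2^2+\frac13p_1p_3\pm\frac14p_4&\frac7{12}F'+\frac s3F''+\frac1{24}F^{(4)}\\
2;1&\frac18p_1^4\pm\frac14p_1^2p_2-\frac18p_2^2\mp\frac14p_4&-\frac14F'+\frac18F^{(4)}\\
0,1;\,0,1&\frac1{12}p_1^4-\frac13p_1p_3+\frac14p_2^2&\frac16F'-\frac s3F''+\frac1{12}F^{(4)}\\\hline
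\end{array}\]
In view of \eqref{minors}, the last column should be $(-1)^nF\det(u_{jk})$, and it agrees with the identities of \cite[Appendix 1]{ST}. The table gives $D_1F,\dots,D_4F$. The first three are
\begin{align*}
D_1F&=-w_{00}\,F',\qquad D_2F=\tfrac12(w_{10}+w_{01})\,F'',\\
D_3F&=-\tfrac13(w_{20}-w_{11}+w_{02})\,sF'-\tfrac16(w_{20}+2w_{11}+w_{02})\,F'''.
\end{align*}
The first coefficient of \eqref{mean} not covered by \eqref{er0} is
\[ e_{01}=\tfrac14(w_{21}+w_{12}-w_{30}-w_{03})-\tfrac12(w_{00}w_{11}-w_{10}w_{01}). \]

The lowest coefficients have a direct meaning. For real $u$ and $v$, the exponential factor in \eqref{omega} replaces $B(y)$ by $B(y)-2uy^--2vy^+$. The resulting supremum is convex in $(u,v)$ and has a differentiable expectation, so the maximizer $Y$ of $h+B$ is almost surely unique. Differentiating at the origin, and letting $R\to\infty$ by Statement 4, gives
\[ w_{00}=\bE Z,\qquad w_{10}+w_{01}=\bE Z^2-2\,\bE|Y|. \]
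By Theorem 1, every localized initial profile therefore satisfies
\begin{align*}
\bE H(t,0)&=\mu_1t^{1/3}+\bE Z+\cO(t^{-2/3}),\\
\var\,H(t,0)&=\sigma^2t^{2/3}+\var\,Z-2\,\bE|Y|+\cO(t^{-1/3}).
\end{align*}

\heading{Appendix 2: Comparisons}

A narrow wedge at $y=1$ has $W=e^{u^2-v^2}/(u+v)$. Here $w_{00}=w_{11}=0$, $w_{10}=-w_{01}=1$ and $w_{30}=w_{03}=-w_{21}=-w_{12}=\frac12$. So $e_{01}=-1$, in agreement with the exact mean $\mu_1t^{1/3}-1/t$. For the droplet, $\bE Z_\ell=\ell^2$ and \eqref{em} give $\bE\,e_{10}(h_1)=\frac13$, in agreement with the exact mean $\mu_1(1+t)^{1/3}$.

The proof of \eqref{shortcov} also applies when $\eta$ is replaced by the narrow wedge at $y=1$. Then $\bE Z_\ell^2$ is replaced by $2+4\ell^2$, and we obtain a complete expansion of the Airy$_2$ covariance at small distance. It begins
\[ \cov(\cA(0),\cA(y))=\sigma^2-y-\tfrac23\mu_1y^2+\cO(y^{5/2}),\qquad y\to0^+. \]
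The first two terms are those of \cite{PS1}. For flat initial data, a spatial term corresponding to the third, with $\partial_t\bE H$ in place of $\mu_1/3$, appears in \cite[Lemma D.1]{GQX}.

Finally, $\mu_1=-1.771\,086\ldots$, and the numerical values of \cite{PS2} are $g(0)=1.150\ldots$ and $g''(0)/4\approx0.54$. The new term in \eqref{main1} is thus approximately $0.32\,(1-\tau)^{4/3}$. We have not evaluated $\kappa''(0)$.

\begin{thebibliography}{99}\small
\bibitem{ASM} M. Adler, T. Shiota and P. van Moerbeke, Random matrices, vertex operators and the Virasoro algebra, Phys. Lett. A 208 (1995).
\bibitem{BR} J. Baik and E. M. Rains, Limiting distributions for a polynuclear growth model with external sources, J. Stat. Phys. 100 (2000).
\bibitem{BG} R. Basu and S. Ganguly, Time correlation exponents in last passage percolation, in \textit{In and Out of Equilibrium 3}, Birkh\"auser, 2021.
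\bibitem{Bo} F. Bornemann, Asymptotic expansions of Gaussian and Laguerre ensembles at the soft edge III: generating functions, SIGMA 22 (2026), 047.
\bibitem{CP} L. Chen and F. Pu, Two-time spatial decorrelation for the flat KPZ fixed point, arXiv:2607.17113.
\bibitem{CQR} I. Corwin, J. Quastel and D. Remenik, Continuum statistics of the Airy$_2$ process, Comm. Math. Phys. 317 (2013).
\bibitem{DOV} D. Dauvergne, J. Ortmann and B. Vir\'ag, The directed landscape, Acta Math. 229 (2022).
\bibitem{DLT} J. De Nardis, P. Le Doussal and K. A. Takeuchi, Memory and universality in interface growth, Phys. Rev. Lett. 118 (2017).
\bibitem{FO} P. L. Ferrari and A. Occelli, Time-time covariance for last passage percolation with generic initial profile, Math. Phys. Anal. Geom. 22 (2019).
\bibitem{FS} P. L. Ferrari and H. Spohn, On time correlations for KPZ growth in one dimension, SIGMA 12 (2016), 074.
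\bibitem{GQX} Y. Gu, J. Quastel and T. Xian, Height function covariance and point-to-line coalescence in the directed landscape, arXiv:2611.33444.
\bibitem{Jo1} K. Johansson, The two-time distribution in geometric last-passage percolation, Probab. Theory Related Fields 175 (2019).
\bibitem{Jo2} K. Johansson, Long and short time asymptotics of the two-time distribution in local random growth, Math. Phys. Anal. Geom. 23 (2020).
\bibitem{JR} K. Johansson and M. Rahman, Multitime distribution in discrete polynuclear growth, Comm. Pure Appl. Math. 74 (2021).
\bibitem{LD} P. Le Doussal, Maximum of an Airy process plus Brownian motion and memory in KPZ growth, arXiv:1709.06264.
\bibitem{Liu} Z. Liu, Multipoint distribution of TASEP, Ann. Probab. 50 (2022).
\bibitem{MQR} K. Matetski, J. Quastel and D. Remenik, The KPZ fixed point, Acta Math. 227 (2021).
\bibitem{NQR} M. Nica, J. Quastel and D. Remenik, One-sided reflected Brownian motions and the KPZ fixed point, Forum Math. Sigma 8 (2020).
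\bibitem{PS1} M. Pr\"ahofer and H. Spohn, Scale invariance of the PNG droplet and the Airy process, J. Stat. Phys. 108 (2002).
\bibitem{PS2} M. Pr\"ahofer and H. Spohn, Exact scaling functions for one-dimensional stationary KPZ growth, J. Stat. Phys. 115 (2004).
\bibitem{QR1} J. Quastel and D. Remenik, How flat is flat in random interface growth?, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{QR2} J. Quastel and D. Remenik, KP governs random growth off a 1-dimensional substrate, Forum Math. Pi 10 (2022).
\bibitem{ST} G. Shinault and C. A. Tracy, Asymptotics for the covariance of the Airy$_2$ process, J. Stat. Phys. 143 (2011).
\bibitem{TS} K. A. Takeuchi and M. Sano, Evidence for geometry-dependent universal fluctuations of the Kardar-Parisi-Zhang interfaces in liquid-crystal turbulence, J. Stat. Phys. 147 (2012).
\bibitem{TW} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, Comm. Math. Phys. 159 (1994).
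\bibitem{Wi} H. Widom, On asymptotics for the Airy process, J. Stat. Phys. 115 (2004).
\end{thebibliography}
\end{document}
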